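\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\def\I{\mathcal{I}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title{A short proof of the refined Cameron--Erd\H{o}s theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Balogh, Morris and Samotij proved that $\{1,\ldots,n\}$ has at most $2^{O(n/m)} \binom{\lceil n/2 \rceil}{m}$ sum-free subsets of size $m$. We give a short, self-contained proof of this theorem for all $1 \le m \le \lceil n/2 \rceil$, and hence also of the Cameron--Erd\H{o}s Conjecture. The enumeration of sets with small sumset, which is the hardest part of the original argument, is replaced by an elementary inequality for independent sets in graphs. The same proof recovers their description of a typical sum-free set of size $m$.
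\end{abstract}

\maketitle

\section{Introduction}

In how many ways can one choose $m$ integers from $[n] = \{1,\ldots,n\}$ without creating a solution of $x + y = z$? Sets with no such solution are called \emph{sum-free}. There are two obvious sources of them, each with $\lceil n/2 \rceil$ elements: the set $O_n$ of odd numbers in $[n]$, and the set of numbers in $[n]$ that exceed $n/2$. Cameron and Erd\H{o}s~\cite{CE} conjectured that $[n]$ has only $O(2^{n/2})$ sum-free subsets in all. Alon~\cite{Alon} and Calkin~\cite{Calkin} obtained the bound $2^{n/2 + o(n)}$, and the conjecture was eventually settled in independent work of Green~\cite{Green} and Sapozhenko~\cite{Sap}. Our aim is to give a simple proof of the following refinement, due to Alon, Balogh, Morris and Samotij.

\begin{thm}[{\cite[Theorem~1.1]{ABMS}}]\label{main}
For some absolute constant $C$, and all integers $n$ and $m$ with $1 \le m \le \lceil n/2 \rceil$, the number of sum-free $m$-subsets of $[n]$ is at most
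$$2^{Cn/m} \binom{\lceil n/2 \rceil}{m}.$$
\end{thm}

It is shown in~\cite{ABMS} that only the value of $C$ can be improved when $m \ge \sqrt{n}$. The Cameron--Erd\H{o}s Conjecture follows by summing over $m \ge n/100$, since smaller sets are negligible in number. With little extra work we shall also obtain the structural companion of Theorem~\ref{main}. Write $S(I) = I \cap [1,n/2]$.

\begin{thm}[{\cite[Theorem~1.2]{ABMS}}]\label{structure}
For some absolute constant $C$ the following holds. Let $\omega = \omega(n) \to \infty$ and $C\sqrt{n \log n} \le m \le \lceil n/2 \rceil$. Then all but an $o(1)$ proportion of the sum-free $m$-sets $I \subset [n]$ are contained in $O_n$ or satisfy
$$|S(I)| \le \frac{Cn}{m} + \omega \qquad \text{and} \qquad \sum_{s \in S(I)} \Big( \frac{n}{2} - s \Big) \le \frac{Cn^3}{m^3} + \omega.$$
\end{thm}

The proof in~\cite{ABMS} has two stages. The first combines a hypergraph theorem from~\cite{ABMS2} with a stability theorem of Green~\cite{Green}, which in turn rests on~\cite{LLS}, to reduce the problem to sets lying mostly in one of the two examples above. The second counts these sets. Here the difficulty is the upper half: one fixes all of $S = S(I)$, and must balance the number of choices for $S$ against the number of elements excluded by $S + S$. This takes Janson's inequality, two theorems on partitions with small sumset, Freiman's $3k-4$ Theorem, and separate calculations in several ranges of $m$. Stronger bounds on the number of sets with small sumset have since been found~\cite{Campos,GM,LMS}, but they are substantial results in their own right, and we know of no earlier proof of Theorem~\ref{main} that avoids bounds of this kind.

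We keep the two stages, but we never consider $S + S$. Instead we fix (essentially) only the $d = \Theta(n/m)$ smallest elements of $S$, and treat the remaining ones exactly like the elements of the upper half. Suppose that the fixed elements lie a little below $n/2 - t$. The rest of $I$ is then chosen from an interval with $t$ points too many. However, each fixed element $s$ forbids at least $2t$ disjoint pairs $\{x,x+s\}$ in this interval. A short induction (Lemma~\ref{graph}) shows that, in a graph of maximum degree $d$, every $d$ edges reduce the count as much as the loss of $3/4$ of a vertex would. We therefore win back $3t/2$ points, and the surplus pays for the choice of the fixed elements. The same lemma handles the sets that are mostly odd. We also give short direct proofs of both ingredients of the first stage, so that Stirling's formula is the only result we need to quote.

Several of the ideas have antecedents. Fixing the smallest few elements of a sum-free set, and viewing the rest as an independent set in a graph, goes back to Alon~\cite{Alon} (see also~\cite[Section~3.2]{Sam}), and graphs of forbidden pairs on $O_n$ and on the upper half are used in~\cite{ABMS}. Lemma~\ref{graph} is a crude relative of the inequalities of Kahn~\cite{Kahn}, Zhao~\cite{Zhao} and Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}; induction on a vertex of maximum degree is the method of~\cite{GZ,SSSZ}. The sources of the other lemmas are given where they appear.

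Section~\ref{PrelimSec} contains the tools for the first stage, and Section~\ref{GraphSec} the inequality for graphs. In Section~\ref{ProofSec} we shall deduce Theorems~\ref{main} and~\ref{structure}.

\section{Preliminaries}\label{PrelimSec}

Throughout the paper $\eps = 10^{-5}$ and $K = 2/\eps$, and all implicit constants are absolute. A \emph{Schur triple} is a set $\{x,y,x+y\}$, where $x$ and $y$ are distinct positive integers. Note that two given numbers lie together in at most two Schur triples. We call $A \subset [n]$ \emph{almost sum-free} if no element lies in more than $\eps n$ of the Schur triples contained in $A$.

\subsection{Containers for sum-free sets}

Our first lemma is an instance of the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}; see also~\cite{ABMS2}. We prove it by a variant of the algorithm of Kleitman and Winston~\cite{KW}.

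\begin{lemma}\label{containers}
Let $n$ be sufficiently large. Every sum-free set $I \subset [n]$ has a subset $T = T(I)$ with $|T| \le K\sqrt{n}$ such that $I \setminus T \subset A(T)$, where $A(T) \subset [n]$ is an almost sum-free set that depends only on $T$.
\end{lemma}

\begin{proof}
We maintain sets $T$ and $A$, and a multigraph $G$ with vertex set $A$. Initially $T = \emptyset$, $A = [n]$ and $G$ has no edges. Repeat the following step until neither case applies.
\begin{itemize}
\item[$(a)$] If $G$ has a vertex of degree at least $\sqrt{n}$, let $u$ be the smallest one. If $u \in I$, then add $u$ to $T$ and delete its neighbours from $A$. In any case, delete $u$ from $A$.
\item[$(b)$] Otherwise, if some element lies in more than $\eps n$ Schur triples in $A$, let $u$ be the smallest one. If $u \in I$, then add $u$ to $T$ and add to $G$ an edge $xy$ for each Schur triple $\{u,x,y\} \subset A$. In any case, delete $u$ from $A$.
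\end{itemize}
Since $I$ is sum-free, no edge ever joins two elements of $I$, so $T \subset I \subset T \cup A$ throughout. The final set $A$ is almost sum-free. It is determined by the final set $T$, because a selected element $u$ belongs to $I$ if and only if it belongs to $T$.

It remains to bound $|T|$. Edges have multiplicity at most two, so each addition to $T$ in~$(a)$ deletes at least $\sqrt{n}/2$ vertices. Thus there are at most $2\sqrt{n}$ such additions. Edges are created only when all degrees are below $\sqrt{n}$, and one step raises each degree by at most two. Hence no degree ever exceeds $\sqrt{n} + 2$. Counting the edges at each vertex when it is deleted (or at the end, if it survives), we see that at most $n(\sqrt{n} + 2)$ edges are ever created. Each addition to $T$ in~$(b)$ creates more than $\eps n$ of them, and so $|T| \le 2\sqrt{n} + (\sqrt{n} + 2)/\eps \le K\sqrt{n}$.
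\end{proof}

\subsection{A stability lemma}

The next lemma is a robust form of a result of Freiman~\cite{Freiman}, and is close to~\cite[Proposition~7]{Green}. We shall prove it by considering approximate periods. Rule~(ii) below is modelled on the subtraction step in the usual proof of the periodicity theorem of Fine and Wilf~\cite{FW}.

\begin{lemma}\label{stability}
Let $n$ be sufficiently large. If $A \subset [n]$ is almost sum-free and $|A| \ge (1/2 - \eps)n$, then $A \subset O_n$ or $\min A > 2n/5$.
\end{lemma}

\begin{proof}
Let $f = 1$ on $A$ and $f = -1$ on $[n] \setminus A$, and set $r = 11\eps n$. Say that $t \in [n]$ is a \emph{$k$-period} with \emph{sign} $\tau \in \{\pm 1\}$ if $f(x+t) = \tau f(x)$ for all but at most $kr$ values of $x \in [n-t]$. If $s$ is a $j$-period with sign $\sigma$, $t$ is a $k$-period with sign $\tau$, and $s + t \le n$, then
\begin{itemize}
\item[(i)] $s + t$ is a $(j+k)$-period with sign $\sigma\tau$;
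\item[(ii)] if $s < t$, then $t - s$ is a $2(j+k)$-period with sign $\sigma\tau$.
\end{itemize}
For~(i), pass from $x$ to $x+s+t$ through $x+s$. For~(ii), pass from $x$ to $x+t-s$ through $x+t$ if $x \le n-t$, and through $x-s$ if $x > n-t \ge s$. Each of these routes fails for at most $(j+k)r$ values of $x$.

We first show that \emph{every $a \in A$ is a $1$-period with sign $-1$}. Let $A' = \{\max A - x : x \in A\}$. Since $\max A$ lies in at most $\eps n$ Schur triples in $A$, we have $|A \cap A'| \le 2\eps n + 1$, and so $A \cup A'$ misses at most $4\eps n + 2$ elements of $[n]$. If $f(x) = f(x+a)$, then the pair $\{x,x+a\}$ lies in $A$, lies in $A'$, or contains a missed element. At most $\eps n + 1$ such pairs lie in $A$, and by reflection the same holds for $A'$. So there are at most $2(\eps n + 1) + 2(4\eps n + 2) \le r$ such $x$, as claimed.

Now suppose that some $a \in A$ satisfies $a \le 2n/5$. For all but at most $r$ positive integers $x \le n/5$, one of $x$ and $x+a$ lies in $A$. In either case $x$ is a $4$-period; in the second we apply~(ii) to $a$ and $x+a$, noting that $x + 2a \le n$. If $1 \le t \le n/6$, then $[1,n/5]$ contains more than $2r$ pairs $\{x,x+t\}$. One of them consists of two $4$-periods, and so $t$ is a $16$-period by~(ii). Every positive integer $t \le n/2$ is a sum of at most four such numbers, and is therefore a $64$-period by~(i). Applying~(i) with $s = t$, we conclude that \emph{every even number in $[n]$ is a $128$-period with sign $+1$}.

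An even element $b \in A$ is thus a period with both signs, which forces $n - b \le 129r < n/50$. Hence $A$ has at most $n/100 + 1$ even elements, and so $|O_n \setminus A| \le n/50$. But there are $\lfloor b/4 \rfloor > n/5$ disjoint pairs of odd numbers with sum $b$, and more than $\eps n$ of them must lie in $A$. This is impossible, so $A \subset O_n$.
\end{proof}

\subsection{Binomial estimates}

For the rest of the paper, set
$$N = \lceil n/2 \rceil, \qquad p = m/N, \qquad q = 1 - p \qquad \text{and, if $m < N$,} \qquad \lambda = p/q.$$
Comparing consecutive binomial coefficients gives, for $0 \le j \le N$ and $\ell \ge 0$,
\begin{equation}\label{binom}
\binom{N-j}{m} \le q^j \binom{N}{m} \qquad \text{and} \qquad \binom{N}{m-\ell} \le \lambda^\ell \binom{N}{m}.
\end{equation}
We shall also use the standard consequence of Stirling's formula that, whenever $Lpq \ge 1$,
\begin{equation}\label{mode}
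\beta(L) := \max_j \binom{L}{j} p^j q^{L-j} = \Theta\bigg( \frac{1}{\sqrt{Lpq}} \bigg).
\end{equation}
When $L = N$, the maximum is attained at $j = m$.

\section{Independent sets in graphs}\label{GraphSec}

In this section we shall prove our main counting tool. Suppose that $0 < p < 1$. Given a graph $G$, let $X$ contain each vertex independently with probability $p$, and let $P(G)$ be the probability that $X$ is an independent set.

\begin{lemma}\label{graph}
If $D \ge 20/p$ and $G$ has maximum degree at most $D$, then $P(G) \le q^{4e(G)/(5D)}$.
\end{lemma}

\begin{proof}
We use induction on $e(G)$, the case $e(G) = 0$ being trivial. Let $x$ be a vertex of maximum degree $k \ge 1$. Let $G'$ be obtained by deleting $x$, and $G''$ by deleting $x$ and its neighbours, so that $e(G') = e(G) - k$ and $e(G'') \ge e(G) - k^2$. Put $\alpha = 4k/(5D) \le 4/5$ and $z = q^{1-\alpha}$. Then
$$P(G) = q P(G') + p q^k P(G'') \le q^{4e(G)/(5D)} \big( z + p z^k \big).$$
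By Bernoulli's inequality, $z \le 1 - p(1-\alpha)$. Moreover $z^k \le e^{-pk/5} \le e^{-5\alpha} \le 1 - \alpha$, since $pk \ge 25\alpha$ and $\alpha \le 4/5$. Hence $z + pz^k \le 1$, as required.
\end{proof}

To pass to sets of a given size while losing only a constant factor, we set aside some vertices of low degree.

\begin{cor}\label{fixed}
Suppose that $npq \ge 200$ and $D \ge 20/p$. Let $G$ be a graph with $v \ge n/3$ vertices and maximum degree at most $D$. Then, for every $\ell \ge 0$, the number of independent sets of size $m - \ell$ in $G$ is at most
$$O(1) \cdot \lambda^\ell \, q^{\,N - v + 3e(G)/(4D)} \binom{N}{m}.$$
\end{cor}

\begin{proof}
Let $Z$ be the number in question, and let $W$ consist of the $\lfloor v/32 \rfloor \ge n/200$ vertices of lowest degree. At most $e(G)/16$ edges meet $W$, so $P(G - W) \le q^{3e(G)/(4D)}$ by Lemma~\ref{graph}. Also $\beta(|W|) = O(\beta(N))$, by~\eqref{mode}. For $X$ to be an independent set of size $m - \ell$, the set $X \setminus W$ must be independent, and $|X \cap W|$ must then take one particular value. Therefore
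$$Z \cdot p^{m-\ell} q^{v-m+\ell} \le P(G-W) \, \beta(|W|) \le O(1) \cdot q^{3e(G)/(4D)} \binom{N}{m} p^m q^{N-m},$$
which rearranges to the stated bound.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{structure}}\label{ProofSec}

The proof of Theorem~\ref{main} consists of three claims and a summation. Claim~\ref{dense} deals with the case in which $m$ is very close to $n/2$, and Claim~\ref{small} with the sets whose container is small. Claim~\ref{key}, the main step, counts the remaining sets once a few of their elements have been fixed.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C_0$ be a sufficiently large constant. If $m \le C_0 \sqrt{n}$, then $m = O(n/m)$, and the bound $\binom{n}{m} \le (2eN/m)^m \le (2e)^m \binom{N}{m}$ suffices. So assume that $m \ge C_0\sqrt{n}$; in particular, $n$ is large.

\begin{claim}\label{dense}
If $m \ge (1/2 - \eps)n$, then $[n]$ has at most $6\binom{N}{m}$ sum-free $m$-subsets.
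\end{claim}

\begin{proof}[Proof of Claim~\ref{dense}]
At most $2\binom{N}{m}$ of them lie in $O_n$ or in $(n/2,n]$. By Lemma~\ref{stability}, any other such set $I$ has minimum $a \in (2n/5,n/2]$. Write $a = N - j$. The residue classes modulo $a$ split $\{a,\ldots,n\}$ into $a$ parts, of which $n - 2a + 1 \le 2j+1$ are pairs $\{x,x+a\}$ and the rest are singletons. As $I$ meets each part at most once, and $q \le 1/8$, it follows from~\eqref{binom} that there are at most
\begin{equation}\label{eq:dense}
2^{2j+1} \binom{N-j}{m} \le 2^{1-j} \binom{N}{m}
\end{equation}
choices for $I$. Summing over $j \ge 0$ proves the claim.
\end{proof}

From now on assume that $m < (1/2 - \eps)n$. Then $q \ge 2\eps$, so $\lambda \le p/(2\eps)$ and $npq \ge 200$. We shall twice use the following bound on the total weight of the small subsets of $[n]$. With $\eta = \eps^2/2$, we have
\begin{equation}\label{cost}
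\sum_{|T| \le K\sqrt{n}} \lambda^{|T|} \le \eta^{-K\sqrt{n}} (1 + \eta\lambda)^n \le \eta^{-K\sqrt{n}} e^{\eps pn/4} \le e^{\eps pn/2},
\end{equation}
since $pn \ge m \ge C_0\sqrt{n}$. By Lemmas~\ref{containers} and~\ref{stability}, each sum-free $m$-set $I \subset [n]$ belongs to at least one of the following families of such sets:
\begin{itemize}
\item[$\I_0$:] those with $|A(T(I))| < (1/2 - \eps)n$;
\item[$\I_1$:] those with at most $K\sqrt{n}$ even elements;
\item[$\I_2$:] those with at most $K\sqrt{n}$ elements in $[1,2n/5]$.
\end{itemize}

\begin{claim}\label{small}
$|\I_0| = O\big( e^{-\eps pn/2} \big) \binom{N}{m}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{small}]
Apply Corollary~\ref{fixed} to the edgeless graph on a superset of $A(T)$ of size $\lfloor (1/2 - \eps)n \rfloor \le N - \eps n$. It shows that each $T$ arises from at most $O(1) \cdot \lambda^{|T|} e^{-\eps pn} \binom{N}{m}$ members of $\I_0$. Now use~\eqref{cost}.
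\end{proof}

Set $d = \lceil 20/p \rceil$ and $h = \lfloor n/2 \rfloor$. For $i \in \{1,2\}$ and $I \in \I_i$, we define the set $F_i(I) \subset I$ of elements to be fixed, and a weight function $w_i$, as follows.
\begin{itemize}
\item $F_1(I)$ is the set of even elements of $I$, and $w_1(s) = n$ for every even $s \in [n]$.
\item $F_2(I)$ consists of those elements of $S(I)$ that are at most $2n/5$ or are among its $d$ smallest elements, and $w_2(s) = h - s$ for every $s \in [h]$.
\end{itemize}
In particular, $F_2(I) = S(I)$ if $|S(I)| \le d$. We write $w_i(F) = \sum_{s \in F} w_i(s)$.

\begin{claim}\label{key}
Let $i \in \{1,2\}$, let $F$ be a value taken by $F_i$, and set $D = \max\{d,|F|\}$. The number of sets $I \in \I_i$ with $F_i(I) = F$ is at most
$$O(1) \cdot \lambda^{|F|} \exp\bigg( - \frac{p \, w_i(F)}{50 D} \bigg) \binom{N}{m}.$$
\end{claim}

\begin{proof}[Proof of Claim~\ref{key}]
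We shall define a set $V$ of size $v \ge N$ that contains $I \setminus F$ for every such $I$. For each $s \in F$ we shall also choose a matching $M_s$ on $V$, each of whose pairs has sum or difference $s$. The union $G$ of these matchings has maximum degree at most $D$, and $I \setminus F$ is independent in $G$. By Corollary~\ref{fixed}, and since $q \le e^{-p}$, it will be enough to check that
\begin{equation}\label{goal}
\frac{3}{4} \, e(G) \ge (v - N) D + \frac{w_i(F)}{50}.
\end{equation}
Note that the pairs in $V$ with a given difference form vertex-disjoint paths, so some matching contains at least half of them.

\medskip
\noindent \textbf{Case 1:} $i = 1$.
\medskip

Take $V = O_n$, so $v = N$. If $s \le n/2$, then $V$ contains $N - s/2 \ge n/4$ pairs with difference $s$. If $s > n/2$, then it contains $\lfloor s/4 \rfloor$ disjoint pairs with sum $s$. Either way we can choose $M_s$ with $|M_s| \ge n/10$. A pair lies in at most two of the matchings, so $e(G) \ge n|F|/20 = w_1(F)/20$, and~\eqref{goal} follows.

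\medskip
\noindent \textbf{Case 2:} $i = 2$.
\medskip

Let $b = h$ if $|F| < d$, and $b = \max\big\{ \max F, \lfloor 2n/5 \rfloor \big\}$ otherwise. In both cases $F = I \cap [b]$, so we may take $V = \{b+1,\ldots,n\}$. Put $t = v - N = h - b$. Then $0 \le t \le n/10 + 1$, and $t \le w_2(s)$ for every $s \in F$.

For each $s \in F$, there are $v - s \ge t + w_2(s)$ pairs in $V$ with difference $s$. If $s \ge v/2$, then they are disjoint. We put all of them in $M_s$, and obtain
$$\frac{3}{4} |M_s| - t \ge \frac{3w_2(s) - t}{4} \ge \frac{w_2(s)}{2}.$$
If $s < v/2$, then we can choose $M_s$ with $|M_s| \ge v/4 = (N+t)/4$, and so
$$\frac{3}{4} |M_s| - t \ge \frac{3N - 13t}{16} \ge \frac{n}{100} \ge \frac{w_2(s)}{50}.$$
The matchings are edge-disjoint, so $\frac{3}{4} e(G) \ge t|F| + w_2(F)/50$. This is~\eqref{goal}, because either $|F| = D$ or $t = 0$.
\end{proof}

It remains to sum over $F$. Suppose first that $|F| > d$; if $i = 2$, this implies that $F \subset [1,2n/5]$. For both values of $i$, therefore, we have $|F| \le K\sqrt{n}$ and $w_i(F) \ge Dn/11$. The exponential factor in Claim~\ref{key} is then at most $e^{-pn/550} \le e^{-\eps pn}$, and~\eqref{cost} gives
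\begin{equation}\label{large}
\big| \big\{ I \in \I_i : |F_i(I)| > d \big\} \big| = O\big( e^{-\eps pn/2} \big) \binom{N}{m}.
\end{equation}

If $|F| \le d$, then the exponential factor is $e^{-\theta w_i(F)}$, where $\theta = p/(50d) = \Theta(p^2)$. Half of this exponent will suffice. Indeed, $\sum_s e^{-\theta w_i(s)/2} \le 1 + 2/\theta$, since the sum is at most $n e^{-\theta n/2}$ if $i = 1$, and is a geometric series if $i = 2$. As $\lambda = O(p)$, it follows that
\begin{equation}\label{product}
\sum_F \lambda^{|F|} e^{-\theta w_i(F)/2} \le \prod_s \Big( 1 + \lambda e^{-\theta w_i(s)/2} \Big) \le e^{\lambda(1 + 2/\theta)} = e^{O(n/m)}.
\end{equation}
Combining Claims~\ref{small} and~\ref{key} with~\eqref{large} and~\eqref{product}, we obtain $|\I_0| + |\I_1| + |\I_2| \le 2^{O(n/m)} \binom{N}{m}$, which proves the theorem.
\end{proof}

The structural theorem follows by looking at which terms dominate these sums.

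\begin{proof}[Proof of Theorem~\ref{structure}]
Set $R = n/m + \omega^{1/4}$, and write $S = S(I)$ and $w = w_2$. There are at least $\binom{N}{m}$ sum-free $m$-sets, so we may discard $o\big( \binom{N}{m} \big)$ of them. Since $n/2 - s \le w(s) + 1/2$, it suffices to show that the remaining sets $I \not\subset O_n$ satisfy $|S| = O(R)$ and $w(S) = O(R^3)$.

If $m \ge (1/2 - \eps)n$, then by~\eqref{eq:dense} we may discard the sets with $\min I < N - R$, and we are done. Otherwise, discard $\I_0$ and the sets counted in~\eqref{large}. If $C$ is large then $\theta n \ge 2\log n$, so $(1 + \lambda e^{-\theta n})^n - 1 = o(1)$. By Claim~\ref{key}, we may thus discard every $I \in \I_1$ with $F_1(I) \ne \emptyset$.

We are left with the sets $I \in \I_2$ for which $F = F_2(I)$ has size at most $d$. By Claim~\ref{key} and~\eqref{product}, at most $e^{O(n/m) - C_1R/2} \binom{N}{m}$ of them have $w(F) > C_1R/\theta$. We take $C_1$ to be a large constant, and discard these too. If $F = S$, then $|S| \le d = O(R)$ and $w(S) = O(R/p^2) = O(R^3)$, as required.

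If $F \ne S$, then $F$ consists of the $d$ heaviest elements of $S$, and hence $w(S) \le L|S|$, where $L = \lceil C_1R/(\theta d) \rceil = O(R/p)$. There are $\binom{L\ell + \ell}{\ell}$ sequences of $\ell$ non-negative integers with sum at most $L\ell$. So, by~\eqref{binom}, the number of such sets $I$ with $|S| = \ell$ is at most
$$\frac{1}{\ell!} \binom{L\ell + \ell}{\ell} \binom{N}{m-\ell} \le \bigg( \frac{e^2 (L+1) \lambda}{\ell} \bigg)^\ell \binom{N}{m} = \bigg( \frac{O(R)}{\ell} \bigg)^\ell \binom{N}{m}.$$
For a large constant $C_2$, the sum of these terms over $\ell \ge C_2R$ is $o\big( \binom{N}{m} \big)$. All other such sets have $|S| = O(R)$ and $w(S) \le L|S| = O(R^3)$, which completes the proof.
\end{proof}

\end{document}
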